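# Rational Dyck paths and lattices on plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the Gorsky–Mazin–Vazirani correspondence between invariant subsets and $(dn,dm)$-Dyck paths to lattices over a finite field, and show that the sweep map counts its fibres. We then allow several slopes at once. The lattice generating function of a reduced plane curve germ is obtained by composing elliptic Hall operators, one for each edge of each Newton polygon in its resolution. The number of branches and the characteristic are arbitrary.

## 1. Introduction

Let $n,m$ be coprime positive integers, and put $N=dn$, $M=dm$. The set $Y_{N,M}$ of rational Dyck paths consists of the lattice paths from $(M,0)$ to $(0,N)$ that stay weakly below the segment joining these points. Let $\mathbf M_{N,M}$ be the set of cofinite subsets of $\mathbb Z_{\ge0}$ that contain $0$ and are closed under adding $N$ and $M$. By gluing $d$ periodic paths, Gorsky, Mazin and Vazirani [GMV, Theorem 1.1] constructed an equivalence relation and bijections
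$$\mathcal D,\mathcal G:\mathbf M_{N,M}/\!\sim\ \longrightarrow Y_{N,M}$$
such that $\mathcal G\circ\mathcal D^{-1}$ is the sweep map $\zeta$. Much has since been learned about the underlying geometry.

* **(a)** Gorsky, Mazin and Oblomkov [GMO] showed that these classes index the cells in the compactified Jacobian of a branch with Puiseux exponents $(N,M,M+1)$. Huang, Jiang and Oblomkov [HJO] studied modules of higher rank on $y^n=x^m$.
* **(b)** Kim and Oh [KO1] proved the elliptic Hall formula for torus links conjectured in [GMV]. Refinements for homogeneous affine Springer fibres appear in [KO2, BAHM].
* **(c)** Kivinen and Tsai [KTs] counted lattices on tame curves, without the grading by codimension, and proposed a deformation using elliptic Hall operators. Two very recent preprints [O, MP] treat cabling, equisingularity and elliptic Hall formulas for an arbitrary branch.

Our aim is to extend the theorem of [GMV] first from subsets to lattices, and then from one slope to an arbitrary Newton polygon.

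Let $\mathbb F=\mathbb F_q$, and let $\Lambda$ be the ring of symmetric functions in $z_1,z_2,\dots$ over $\mathbb Q((t))$. For an endomorphism $A$ of a finite-dimensional $\mathbb F$-space $V$, define $F(A)\in\Lambda$ by
$$F(A)(z_1,\dots,z_r)=\sum_{0=V_0\subset\dots\subset V_r=V}\ \prod_c z_c^{\dim V_c/V_{c-1}},$$
summed over $A$-stable flags, with repetitions allowed. A *module* $(E;x,y)$ is a free $\mathbb F[[x]]$-module of finite rank with an endomorphism $y$. A *lattice* is an $\mathbb F[[x]][y]$-submodule of finite codimension. As in [KTr], we consider the series
$$Z(E;x,y)=\sum_{L\subset E}t^{\dim E/L}\,F(y|_{L/xL}).$$

Choose integers $a,b$ with $nb-ma=1$. We call $E$ *pure of slope $m/n$* if it comes from a module $(E;u,w)$, with $w$ invertible, by
$$x=u^nw^a,\qquad y=u^mw^b .$$
Then $w=y^n/x^m$, and $Z(E;u,w)$ does not depend on the choice of $a,b$. We write $d$ for the rank of $E$ over $\mathbb F[[u]]$. A lattice $L$ in $(E;x,y)$ is *generating* if $\mathbb F[[u]][w]L=E$.

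For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ of $d$, let $Y^\lambda\subset Y_{N,M}$ consist of the concatenations $D=D_1\cdots D_\ell$ with $D_i\in Y_{\lambda_in,\lambda_im}$. Put
$$\operatorname{off}_\lambda(D)=\sum_i(i-1)\bigl(\lambda_i-\operatorname{ret}D_i\bigr),$$
where $\operatorname{ret}$ counts returns to the diagonal, including the endpoint. We write $|D|$ for the number of boxes under $D$, and $\operatorname{area}D$ for the number of whole boxes between $D$ and the diagonal.

**Theorem 1.1.** *Let $E$ be pure of slope $m/n$. Suppose that $w$ acts on $E/uE$ with a single eigenvalue and Jordan type $\lambda$. One can attach to each generating lattice $L$ a subset $\Delta_L\in\mathbf M_{N,M}$ so that the following hold.*

* *(a) The map $L\mapsto\mathcal D(\Delta_L)$ has image $Y^\lambda$, and $\dim E/L=\operatorname{area}\mathcal D(\Delta_L)$.*
* *(b) Its fibre over $D\in Y^\lambda$ has exactly $q^{|\zeta(D)|+\operatorname{off}_\lambda(D)}$ elements.*
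* *(c) More generally, generating lattices with a $y$-stable flag $V_\bullet$ in $L/xL$ map onto the labellings $P$ of paths $D\in Y^\lambda$. The fibre over $P$ has $q^{\operatorname{sw}(P)+\operatorname{off}_\lambda(D)}$ elements. On it, $\dim E/L=\operatorname{area}D$, and $\dim V_c/V_{c-1}$ is the number of vertical steps labelled $c$.*

Labellings and the sweep statistic $\operatorname{sw}$ are defined in Section 2. For $\lambda=(d)$, every equivalence class occurs.

Say that a module $E$ has *slope at least $m/n$* if $x^iy^jE\subset E$ whenever $j\ge0$ and $in+jm\ge0$. Say that it is *steeper than $m/n$* if, in addition, $y^n/x^m$ is nilpotent on $E/xE$. Examples are pure modules of larger slope, modules with $y=0$, and direct sums of these.

Let $\Theta_{n,m}(f)$ be the elliptic Hall operator of slope $m/n$ attached to $f\in\Lambda$, at parameters $(q^{-1},t)$; see Section 4.1. Put
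$$\delta(N,M)=(NM-N-M+d)/2.$$
Our main result is the following.

**Theorem 1.2.** *Let $E'$ be pure of slope $m/n$ and of rank $d$ over $\mathbb F[[u]]$, with no condition on $w$. Let $E''$ be steeper than $m/n$ and of rank $N''$ over $\mathbb F[[x]]$. Then*
$$Z(E'\oplus E'';x,y)=q^{\delta(N,M)+MN''}\ \Theta_{n,m}\bigl(Z(E';u,w)\bigr)\ Z(E'';x,y).$$

**Corollary 1.3.** *Let $E$ be the normalization of a reduced plane curve germ with $s$ branches, all defined over $\mathbb F$ and none equal to $\{x=0\}$. Then*
$$Z(E;x,y)=q^{e}(1-t)^{-s}\,\Pi(z;q^{-1},t),$$
*where $\Pi(z;q_1,q_2)$ is built explicitly from $p_1$ by products and elliptic Hall operators. The integer $e$ and the function $\Pi$ depend only on the tree of Newton polygons of the germ, and $\Pi$ is symmetric in $q_1,q_2$.*

To our knowledge, the graded formulas in (a)–(c) concern one slope at each stage. We have seen only parts of [O, MP], and we claim no priority for the case $E''=0$ of Theorem 1.2 or the case $s=1$ of Corollary 1.3. These cases use only the vectors $\Theta_{n,m}(f)\cdot1$. The new point is that the whole operator has a geometric meaning, so that different slopes can be composed. Theorem 1.1 interpolates between the counts of [GMO] and [HJO], where $w$ is regular or scalar.

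Several ideas are borrowed. The cycle decomposition in Section 2 is that of Cartier and Foata [CF], and admissibility comes from [GMO]. Lifting degree by degree follows [GKM, HJO]. Induction by blow-ups with auxiliary branches is in the spirit of Maulik [Mau].

## 2. Labelled paths

### 2.1. Sweep map

Fix $r\ge1$ and let $\mathcal P=\mathbb Z^2/\mathbb Z(r,-n)$. Each point is uniquely of the form $(c,j)$ with $1\le c\le r$. We call $c$ its *label* and $j$ its *rank*. Put
$$\sigma(c,j)=(c+1,j),\qquad \tau(c,j)=(c,j+m),\qquad o=(r,-m).$$
Draw an arrow $\mathtt h:p\to\sigma p$ for every $p$, and an arrow $\mathtt v:p\to\tau^{-1}p$ for every $p$ of nonnegative rank. An arrow has the label and rank of its source.

A *labelled path* $P$ is a closed walk starting at $o$. Keep only its $\mathtt v$-steps and its $\mathtt h$-steps of label $r$, and read them as vertical and horizontal steps. This gives a Dyck path $D$, ranked as in [GMV]. So $P$ is a labelling of the vertical steps of $D$ by $1,\dots,r$ that weakly increases along each vertical run. We write $z^P$ for the product of the $z_c$ over these labels.

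For two steps, write $s\prec s'$ if $s$ has smaller rank, or if the ranks agree and $s$ comes later. Define
$$\operatorname{sw}(P)=\#\{(s,s'):\ s\text{ a }\mathtt v\text{-step},\ s'\text{ an }\mathtt h\text{-step of the same label},\ s\prec s'\}.$$
When $r=1$, sorting the steps by $\prec$ produces $\zeta(D)$. Hence $\operatorname{sw}(D)=|\zeta(D)|$.

### 2.2. Gluing periodic paths

A *profile of size $d$* is a function $\phi:\mathcal P\to\mathbb Z_{\ge0}$ that weakly increases along $\sigma$ and $\tau$, vanishes in negative ranks, and equals $d$ in large ranks. Put
$$v_\phi(p)=\phi(p)-\phi(\sigma^{-1}p),\qquad h_\phi(p)=\phi(\tau p)-\phi(p),$$
$$\operatorname{gap}\phi=\sum_{j\ge0}\bigl(d-\phi(r,j)\bigr),\qquad \langle\phi,\psi\rangle=\sum_p h_\phi(p)\,v_\psi(p).$$
A *circulation* is a finite multiset of arrows that enters each point as often as it leaves it.

**Lemma 2.1.** *The multiplicities $(v_\phi,h_\phi)$ give an additive bijection from profiles to circulations. The profile of a labelling of $D\in Y_{N,M}$ has size $d$, and satisfies $\phi(r,0)=\operatorname{ret}D$ and $\operatorname{gap}\phi=\operatorname{area}D$.*

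*Proof.* The inflow and the outflow at $p$ both equal $\phi(\tau p)-\phi(\sigma^{-1}p)$. Conversely, given a circulation $(v,h)$, put $\phi(p)=\sum_{i\ge0}v(\sigma^{-i}p)$. Summing the conservation law over the points $\sigma^{-i}p$ gives $h(p)=\phi(\tau p)-\phi(p)$. In large ranks $\phi$ is invariant under $\sigma$ and $\tau$, hence constant. There are $n$ orbits of $\sigma$, so this constant is $\frac1n\sum_p v(p)$.

For a path, $\phi(r,0)=h(o)=\operatorname{ret}D$. Also, $d-\phi(r,j)$ counts the vertical steps whose rank exceeds $j$ and is congruent to $j$ modulo $n$. So a vertical step of rank $i$ contributes $\lfloor i/n\rfloor$ to $\operatorname{gap}\phi$. This is the area in its row. ∎

A *stack system* $S$ is a circulation together with an ordering of the arrows leaving each point $p$, recorded as a word $S_p$ in $\mathtt h,\mathtt v$. Systems are multiplied by concatenating their words. Let $\operatorname{inv}S$ count the pairs in which $\mathtt h$ precedes $\mathtt v$ within one word. If $S',S''$ have profiles $\phi',\phi''$, then
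$$\operatorname{inv}(S'S'')=\operatorname{inv}S'+\operatorname{inv}S''+\langle\phi',\phi''\rangle. \tag{1}$$
A system of size one has words of length at most one, so we identify it with its profile. For $r=1$, these are the periodic paths of [GMV].

Recording the successive departures from each point embeds labelled paths into stack systems, $P\mapsto S(P)$. This embedding respects concatenation. Separating equal and unequal ranks gives
$$\operatorname{sw}(P)=\operatorname{inv}S(P)+\sum_{e\ge1}\ \sum_{(c,j)\in\mathcal P}v_\phi(c,j)\,h_\phi(c,j+e). \tag{2}$$

For profiles of size one, write $\phi\ll\psi$ if $\phi(\tau p)\le\psi(\sigma^{-1}p)$ for all $p$. A sequence $(\phi_1,\dots,\phi_d)$ of such profiles is *admissible* if no $i$ satisfies $\phi_i\ll\phi_{i+1}$.

**Lemma 2.2.** *Every stack system $S$ of size $d\ge1$ has an admissible factorization $S=\phi_1\cdots\phi_d$ such that $\phi_d(r,0)=1$ if and only if $S$ comes from a labelled path.*

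*Proof.* Start at a nonempty word and follow first letters until a point repeats. This finds a simple cycle which is a left factor of $S$. A profile of size $k$ is the sum of the $k$ indicator functions of the sets $\{\phi\ge i\}$, each of which is a profile. A simple cycle is not a sum of two nonzero circulations, so it has size one. By induction, $S$ factors into systems of size one.

Suppose that $\phi\ll\psi$. If $\phi$ passes through $p$, then $\phi(\tau p)=1$, so $\psi(\sigma^{-1}p)=1$ and $\psi$ avoids $p$. Thus $\phi$ and $\psi$ commute. The defining inequality also shows that $\phi$ avoids $o$, and that $\operatorname{gap}\phi\ge\operatorname{gap}\psi+m$. Repeatedly exchanging such adjacent pairs therefore ends in an admissible factorization. If the last factor avoids $o$ at the start, it does so throughout.

Now walk from $o$, using and deleting first letters. By conservation, the walk can stop only at $o$. Hence $S=S(P)S''$, where $S''$ avoids $o$. If $S''$ is nonempty, factor $S(P)$ and $S''$ separately and sort. The last factor then avoids $o$.

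If $S''$ is empty, the last factor of every factorization meets $o$. Otherwise, the walk would stop without using that factor. Finally, $\phi_d$ meets $o$ exactly when $\phi_d(r,0)=1$. ∎

## 3. The case of one slope

### 3.1. Graded lattices

A *graded module* $\bar E$ is a finitely generated graded $\mathbb F[x^{\pm1}]$-module, where $\deg x=n$, with an endomorphism $y$ of degree $m$. A *chain* in $\bar E$ is an increasing sequence $(L_c)_{c\in\mathbb Z}$ of graded $\mathbb F[x,y]$-submodules such that $xL_c=L_{c-r}$ and $L_r$ is a subspace of finite codimension in $\bar E_{\ge0}$. Write $L_{c,j}$ for the part of $L_c$ of degree $j$. The chain is *generating* if $L_{r,0}$ generates $\bar E$ over $\mathbb F[x^{\pm1},y]$.

If all the $\bar E_j$ have the same dimension, a chain has the profile $\phi(c,j)=\dim L_{c,j}$. Statements below that involve profiles refer to this case.

Every chain has a homogeneous basis $(e_s)$ with labels $1\le c_s\le r$ such that $L_c$ is spanned by the $x^ie_s$ with $c_s-ir\le c$. To get one, lift a basis adapted to the flag in $L_r/xL_r$.

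For chains $L',L''$ in $\bar E',\bar E''$, put
$$\mathfrak g=\operatorname{Hom}_{\mathbb F[x^{\pm1}]}(\bar E'',\bar E'),\qquad \mathfrak p=\{\xi\in\mathfrak g:\xi L''_c\subset L'_c\text{ for all }c\},$$
$$\partial_e:(\mathfrak g/\mathfrak p)_e\to(\mathfrak g/\mathfrak p)_{e+m},\qquad \xi\mapsto y\xi-\xi y.$$

**Lemma 3.1.** *If $\partial_e$ is not onto, there is a nonzero $\mathbb F[x^{\pm1},y]$-linear map $\theta:\bar E'\to\bar E''$ of degree $-e-m$ with $\theta L'_c\subset L''_{c-1}$ for all $c$. In particular, if $L'$ is generating, then $\partial_e$ is onto for all $e\ge0$. When $\partial_e$ is onto,*
$$\dim\ker\partial_e=\sum_{(c,j)\in\mathcal P}v_{\phi''}(c,j)\,h_{\phi'}(c,j+e).$$

*Proof.* The trace pairs $\mathfrak g_{e+m}$ perfectly with the maps $\theta:\bar E'\to\bar E''$ of degree $-e-m$. Orthogonality to all $y\xi-\xi y$ says that $\theta$ commutes with $y$. The space $\mathfrak p$ is spanned by the elementary maps $e''_s\mapsto x^ie'_{s'}$ with $c_{s'}-ir\le c_s$. So orthogonality to $\mathfrak p$ says that $\theta e'_{s'}$ involves only terms $x^{-i}e''_s$ with $c_s+ir<c_{s'}$. This proves the first claim.

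For $e\ge0$, such a $\theta$ sends $L'_{r,0}$ into a negative degree of $L''_r$, and hence kills it. If $L'$ is generating, then $\theta=0$.

Finally,
$$\dim(\mathfrak g/\mathfrak p)_e=\sum v_{\phi''}(c,j)\bigl(d'-\phi'(c,j+e)\bigr),$$
where $d'$ is the size of $\phi'$. Subtract the same formula for $e+m$. ∎

**Lemma 3.2.** *Let $0\to\bar E'\to\bar E\to\bar E''\to0$ be exact, and suppose that $\partial_0$ is onto for $L',L''$. Then exactly $q^{\langle\phi',\phi''\rangle}$ chains in $\bar E$ have intersection $L'$ with $\bar E'$ and image $L''$ in $\bar E''$.*

*Proof.* Choose a graded splitting over $\mathbb F[x^{\pm1}]$, and let $\eta\in\mathfrak g_m$ be the off-diagonal block of $y$. Ignoring $y$, the possible sequences are $L'_c+(1+\xi)L''_c$, parametrized by $\xi\in(\mathfrak g/\mathfrak p)_0$. Stability under $y$ is the equation $\partial_0\xi=-\eta$. ∎

Let $E$ have slope at least $m/n$. An *adapted filtration* is a decreasing sequence of $\mathbb F[[x]]$-submodules $\mathcal F^e\subset E[1/x]$ such that $\mathcal F^0$ is a lattice in $E$ and
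$$x\mathcal F^e=\mathcal F^{e+n},\qquad y\mathcal F^e\subset\mathcal F^{e+m}.$$
Then $\operatorname{gr}\mathcal F$ is a graded module. A *flagged lattice* is a sequence of lattices $xL=L_0\subset\dots\subset L_r=L$, extended periodically. If $L\subset\mathcal F^0$, it has an associated graded chain in $\operatorname{gr}\mathcal F$.

**Lemma 3.3.** *Let $\bar L$ be a chain in $\operatorname{gr}\mathcal F$, and form $\partial_e$ with $L'=L''=\bar L$. If $\partial_e$ is onto for all $e\ge1$, then exactly $\prod_{e\ge1}|\ker\partial_e|$ flagged lattices in $\mathcal F^0$ have associated chain $\bar L$.*

*Proof.* Lift a homogeneous basis to identify $E[1/x]$ with the completion of $\operatorname{gr}\mathcal F$, as a filtered $\mathbb F((x))$-space. Then $y$ is the sum of its graded part and terms of degree greater than $m$.

Let $(e_s)$ be a basis for $\bar L$ as above. The elementary maps outside $\mathfrak p$ span a graded complement $\mathfrak n$, and $\mathfrak n_{>0}$ is finite-dimensional. First ignore $y$. If $L_\bullet$ has associated chain $\bar L$, then by row reduction $L_{c_s}$ contains a unique element of the form
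$$e_s+(\text{a combination of monomials of higher degree outside }\bar L_{c_s}).$$
It follows that $L_\bullet$ is the image of the completion of $\bar L$ under $1+\xi$, for a unique $\xi\in\mathfrak n_{>0}$. Every such $\xi$ occurs.

Stability under $y$ means that all homogeneous components of $(1+\xi)^{-1}y(1+\xi)$ lie in $\mathfrak p$. This holds in degree $m$. In degree $m+e$, it prescribes $\partial_e\xi_e$ in terms of $\xi_1,\dots,\xi_{e-1}$. Solve these equations in order. ∎

Every lattice $L\subset E$ defines an adapted filtration
$$\mathcal F^e(L)=\sum_{j\ge0,\ in+jm\ge e}x^iy^jL .$$
We have $\mathcal F(L)=\mathcal F$ exactly when $L\subset\mathcal F^0$ and the image of $L$ in degree zero generates $\operatorname{gr}\mathcal F$. Necessity is immediate. For sufficiency, the inclusions $\mathcal F^e(L)\subset\mathcal F^e$ are onto on graded pieces, and both filtrations are complete.

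By Lemmas 3.1 and 3.3, the sum
$$G(\operatorname{gr}\mathcal F)=\sum_{L:\ \mathcal F(L)=\mathcal F}t^{\dim\mathcal F^0/L}F(y|_{L/xL})$$
therefore *depends only on the isomorphism class of* $\operatorname{gr}\mathcal F$. It vanishes unless $\operatorname{gr}\mathcal F$ is generated in degree zero, and
$$Z(E;x,y)=\sum_{\mathcal F\text{ adapted}}t^{\dim E/\mathcal F^0}\,G(\operatorname{gr}\mathcal F). \tag{3}$$

### 3.2. From lattices to Dyck paths

Let $E$ be as in Theorem 1.1. Put $V=E/uE$, and let $\kappa$ be the eigenvalue of $w$ on $V$. The adapted filtration $u^eE$ has graded module $V[u^{\pm1}]$.

First suppose that $\lambda=(d)$. Then $V$ has a unique complete $w$-stable flag $U_1\subset\dots\subset U_d$. A chain $L$ induces profiles $\phi_1,\dots,\phi_d$ of size one on the successive quotients. Put $S(L)=\phi_1\cdots\phi_d$.

**Proposition 3.4.** *For $\lambda=(d)$, every stack system $S$ of size $d$ equals $S(L)$ for exactly $q^{\operatorname{inv}S}$ chains. These chains are generating if and only if $S$ comes from a labelled path.*

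*Proof.* Fix an admissible sequence $(\phi_i)$. A chain in a quotient of rank one over $\mathbb F[u^{\pm1}]$ is the same thing as its profile. We glue these chains one at a time.

An obstruction to passing from $U_i$ to $U_{i+1}$ gives a map $\theta$ as in Lemma 3.1, with $e=0$. It commutes with $u$ and $w$, so it kills $(w-\kappa)U_i=U_{i-1}$. It thus induces an isomorphism from the $i$th quotient to the $(i+1)$st, which forces $\phi_i\ll\phi_{i+1}$. Hence there is no obstruction. By Lemma 3.2 and (1), the sequence comes from exactly $q^{\operatorname{inv}(\phi_1\cdots\phi_d)}$ chains.

Next we count all chains with a given profile $\phi$. Put $V_{c,l}=y^{-l}L_{c,lm}\subset V$. This identifies such chains with arrays of subspaces of dimensions $\phi(c,lm)$ that increase in both indices and satisfy
$$V_{c,l+n}=w^{-1}V_{c+rm,l}.$$
The inverse is given by $L_{c,in+lm}=x^iy^lV_{c+ir,l}$.

Let $X_l$ be the set of flags with the dimensions of row $l$. Let $\Phi_l:\mathbb C^{X_l}\to\mathbb C^{X_{l+1}}$ sum a function over the flags contained termwise in a given flag. Reindexing identifies $X_n$ with $X_0$. The number of arrays is then the trace of $\Phi=\Phi_{n-1}\cdots\Phi_0$ composed with translation by $w$.

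By Steinberg [St], the irreducible constituents of the flag permutation representations of $GL(V)$ have characters $\chi^\mu$ given by $F(g)=\sum_\mu\chi^\mu(g)s_\mu$. Here $F(w^{\pm1})=s_{(d)}$. Since $\Phi$ commutes with $GL(V)$, only the constant functions contribute to the trace.

Given row $l+1$, choose the spaces $V_{c,l}$ in order of increasing $c$, subject to $V_{c-1,l}\subset V_{c,l}\subset V_{c,l+1}$. The points $(c,lm)$ with $0\le l<n$ run once through $\mathcal P$. So the eigenvalue of $\Phi$ on constants is
$$\prod_{p\in\mathcal P}\binom{v_\phi(p)+h_\phi(p)}{v_\phi(p)}_{\!q}=\sum_{S\text{ of profile }\phi}q^{\operatorname{inv}S}.$$

The admissible factorizations from Lemma 2.2, one for each $S$, therefore account for all chains. A chain is generating exactly when $L_{r,0}\not\subset U_{d-1}$, that is, when $\phi_d(r,0)=1$. Lemma 2.2 now gives the last claim. ∎

For general $\lambda$, let $R=\mathbb F[w]/(w-\kappa)^{\lambda_1}$, and write $V=Rg\oplus V''$ with $Rg$ free. For $\beta\in V''$, put $U_\beta=R(g+\beta)$, and let $\pi_\beta:V\to V''$ be the projection along $U_\beta$.

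Order a basis of $V''$ so that $w-\kappa$ sends each basis vector into the span of the later ones. The *pivot* of a nonzero vector is the position of its first nonzero coordinate. Units of $R$ preserve pivots. The vectors in a subspace of dimension $k$ have exactly $k$ different pivots.

**Lemma 3.5.** *Let a subspace $W$ generate $V$ over $R$. There is a unique $\beta$ such that $W\cap U_\beta$ generates $U_\beta$ and the coordinates of $\beta$ vanish at the pivots of $\pi_\beta W$.*

*Proof.* The first condition says that $f(g+\beta)\in W$ for some unit $f$. If $\beta_1\ne\beta_2$ both satisfy it, the pivot of $\beta_1-\beta_2$ is a pivot of both $\pi_{\beta_1}W$ and $\pi_{\beta_2}W$. This proves uniqueness.

Since $W$ generates $V$, some $\beta$ satisfies the first condition. Order $\mathbb F$ with $0$ first, and take the lexicographically smallest such $\beta$. Suppose that its coordinate at the pivot of some $\gamma\in\pi_\beta W$ is nonzero.

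We have $f'(g+\beta)+\gamma\in W$ for some $f'\in R$. After subtracting a scalar multiple of $f(g+\beta)$, we may assume that $f'$ is not a unit. Then $\beta+c(f+cf')^{-1}\gamma$ satisfies the first condition for every $c\in\mathbb F$. A suitable $c$ clears the coordinate in question and preserves the earlier ones. This contradicts minimality. ∎

*Proof of Theorem 1.1.* Apply Lemma 3.5 to $W=L_{r,0}$. A generating chain in $V[u^{\pm1}]$ is then equivalent to the following data:

1. a generating chain $L''$ for $V''$;
2. one of the $q^{\dim V''-\phi''(r,0)}$ vectors $\beta$ that vanish at the pivots of $L''_{r,0}$;
3. a generating chain $L'$ for $U_\beta$;
4. one of the $q^{\langle\phi',\phi''\rangle}$ gluings given by Lemmas 3.1 and 3.2.

Define $P(L)=P(L')P(L'')$, using Proposition 3.4 and induction on $\ell$. By (1) and Lemma 2.1, each labelling $P$ of a path $D\in Y^\lambda$ comes from $q^{\operatorname{inv}S(P)+\operatorname{off}_\lambda(D)}$ generating chains, and these have the same profile as $P$. By (2) and Lemmas 3.1 and 3.3, each of them lifts to $q^{\operatorname{sw}(P)-\operatorname{inv}S(P)}$ flagged lattices. The dimensions in (c) are read off from the profile by Lemma 2.1. This proves (c).

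Now let $r=1$. The construction assigns to $L$ a path $D$ and a factorization $S(D)=\phi_1\cdots\phi_d$ with $\phi_d(1,0)=1$. Put
$$\Delta_L=\{dj+d-i:\ \phi_i(1,j)=1\}\in\mathbf M_{N,M}.$$
By definition, $\mathcal G(\Delta)$ lists the elements of $\Delta\setminus(\Delta+N)$ and $(\Delta-M)\setminus\Delta$ in increasing order, as vertical and horizontal steps respectively. For $\Delta_L$, these elements are the numbers $dj+d-i$ for which $\phi_i$ has a $\mathtt v$-step, respectively an $\mathtt h$-step, of rank $j$. Their order is the sweep order, so $\mathcal G(\Delta_L)=\zeta(D)$. The theorem of [GMV] gives $\mathcal D(\Delta_L)=D$, and (a) and (b) follow. ∎

### 3.3. The classical case $m=n=1$

Let $\widetilde H_\mu(z;q_1,q_2)$ be the modified Macdonald polynomials, and put $H_\mu=\omega\widetilde H_\mu$. Let $B_\mu$ and $T_\mu$ be the sum and the product of the weights $q_1^{j-1}q_2^{i-1}$ over the boxes $(i,j)$ of $\mu$. We define $\nabla H_\mu=T_\mu H_\mu$, so the usual nabla operator is $\omega\nabla\omega$. Unless stated otherwise, $(q_1,q_2)=(q^{-1},t)$.

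If $A$ has a single eigenvalue and Jordan type $\lambda$, then $F(A)$ is the modified Hall–Littlewood function
$$F_\lambda=q^{\sum(i-1)\lambda_i}Q'_\lambda(z;q^{-1})$$
[Mac, Chapters II–III]. These functions form a basis of $\Lambda$.

**Lemma 3.6.** *For $m=n=1$,*
$$q^{\binom d2}\nabla F_\lambda=\sum_{D\in Y^\lambda}\ \sum_{P\text{ labelling }D}q^{\operatorname{sw}(P)+\operatorname{off}_\lambda(D)}\,t^{\operatorname{area}D}z^P .$$

*Proof.* Read the path backwards. The ranks $a_1,\dots,a_d$ of its vertical steps form the usual area sequence. Call $(i,j)$ *attacking* if $a_j=a_i$ and $i<j$, or if $a_j=a_i+1$ and $j<i$.

Let $\mathbf B_a,\mathbf C_a$ be the creation operators of [HMZ], with parameter $q_1$. The compositional shuffle theorem [CM] states that $\omega\nabla\omega\,\mathbf C_{\alpha_1}\cdots\mathbf C_{\alpha_k}1$ enumerates the paths with return composition $\alpha$, with labels satisfying $\ell_i<\ell_{i+1}$ whenever $a_{i+1}=a_i+1$. The weight is $q_1^{\operatorname{dinv}}t^{\operatorname{area}}\prod z_{\ell_i}$, where $\operatorname{dinv}$ counts the attacking pairs with $\ell_i<\ell_j$. By [HMZ], for $a,b\ge1$,
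$$\mathbf B_{\lambda_1}\cdots\mathbf B_{\lambda_\ell}1=\omega Q'_\lambda,\qquad \mathbf B_a\mathbf C_b=q_1\mathbf C_b\mathbf B_a,\qquad \mathbf B_a1=\sum_{\alpha\models a}\mathbf C_{\alpha_1}\mathbf C_{\alpha_2}\cdots1 .$$
Applying $\omega$ makes both inequalities on labels weak [HHLRU]. With $c_i=r+1-\ell_i$, we obtain
$$\nabla F_\lambda=\sum_{D\in Y^\lambda}\sum_Pq^{\operatorname{off}_\lambda(D)-\#\{(i,j)\text{ attacking}:\ c_i\ge c_j\}}\,t^{\operatorname{area}D}z^P.$$
The total number of attacking pairs is the classical $\operatorname{dinv}D=\binom d2-|\zeta(D)|$. It remains to show that
$$\operatorname{sw}(P)=|\zeta(D)|+\#\{(i,j)\text{ attacking}:\ c_i<c_j\}.$$

Move the first step of the walk to its end. It has negative rank, so this changes no count. Cut the walk after each $\mathtt h$-step of label $r$. Each piece contains one $\mathtt h$-step of every label, and its steps decrease for $\prec$.

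Fix a $\mathtt v$-step $s$ of label $c$. In a given piece, $s$ lies in the order $\prec$ between the $\mathtt h$-steps of labels $c$ and $r$ exactly when the piece contains a $\mathtt v$-step $s'$ of label greater than $c$ whose successor $s''$ satisfies $s''\prec s\prec s'$. Indeed, an $\mathtt h$-step of label less than $r$ is adjacent to its successor in this order. Such an $s'$ is unique, and the condition $s''\prec s\prec s'$ says that $(s,s')$ is attacking. Sum over the pieces and over $s$. ∎

**Proposition 3.7.** *For every module $(E;x,y)$ of rank $d$,*
$$Z(E;x,xy)=q^{\binom d2}\,\nabla Z(E;x,y).$$

*Proof.* Apply (3) to $(E;x,xy)$ with $m=n=1$. The adapted filtrations are $x^e\mathcal F^0$, where $\mathcal F^0$ is a lattice of $(E;x,y)$. The graded module is determined by the action $A$ of $y$ on $V=\mathcal F^0/x\mathcal F^0$. So we must show that
$$G(A)=q^{\binom d2}\nabla F(A).$$
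For unipotent $A$, this follows from Theorem 1.1(c) and Lemma 3.6.

Let $\mathcal U_d$ be the complex span of the coefficients of $F(A)$, viewed as functions on $\operatorname{End}V$. Since the $F_\lambda$ form a basis, $\dim\mathcal U_d$ is the number of partitions of $d$, and a function in $\mathcal U_d$ is determined by its values on unipotent elements. By Lemma 3.3, it suffices to show that the number $a_\phi^\circ(A)$ of generating chains of profile $\phi$ lies in $\mathcal U_d$.

We first treat the number $a_\phi(A)$ of all chains of profile $\phi$; compare [ANR]. Let $\mathfrak h\subset\operatorname{End}V$ be a subspace containing a Borel subalgebra. Its orthogonal complement under the trace form consists of nilpotent elements. So the function
$$A\mapsto\#\{g\in GL(V):gAg^{-1}\in\mathfrak h\}$$
has Fourier transform supported on nilpotent elements. The invariant functions with this property form a space of dimension $\dim\mathcal U_d$. Taking $\mathfrak h$ parabolic shows that this space contains $\mathcal U_d$, so the two coincide. Now a chain is a flag $V_c=L_{c,0}$ with $AV_c\subset V_{c+r}$. Hence $a_\phi\in\mathcal U_d$.

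Sort the chains by the $A$-stable subspace $U$ generated by $L_{r,0}$. Lemmas 3.1 and 3.2 give
$$a_\phi(A)=\sum_U\ \sum_{\substack{\phi'+\phi''=\phi\\ \phi''(r,0)=0}}q^{\langle\phi',\phi''\rangle}\,a^\circ_{\phi'}(A|_U)\,a_{\phi''}(A|_{V/U}).$$
The term $U=V$ is $a_\phi^\circ(A)$. Concatenation of flags shows that summing over stable subspaces of dimension $k$ sends $\mathcal U_k\otimes\mathcal U_{d-k}$ into $\mathcal U_d$. Induction on $d$ completes the proof. ∎

## 4. The case of several slopes

### 4.1. Elliptic Hall operators

Put $\mathsf M=(1-q_1)(1-q_2)$. For each primitive vector $(n,m)\in\mathbb Z_{\ge0}^2$, the action of the elliptic Hall algebra [BS, SV] gives an algebra homomorphism $\Theta_{n,m}:\Lambda\to\operatorname{End}\Lambda$. In the notation of [BHMPS],
$$\Theta_{n,m}(f)=\omega\circ(\omega f)[-\mathsf MX^{m,n}]\circ\omega .$$
We use only the following standard properties. Square brackets denote plethystic substitution.

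* **(E1)** $\Theta_{1,0}(f)$ is multiplication by $f$, and $\Theta_{0,1}(f)H_\mu=f[1-\mathsf MB_\mu]\,H_\mu$.
* **(E2)** $\nabla\Theta_{n,m}(f)\nabla^{-1}=\Theta_{n,m+n}(f)$.
* **(E3)** If $\mathbf a,\mathbf b,\mathbf c\in\mathbb Z_{\ge0}^2$ are primitive, $\mathbf a+\mathbf b=k\mathbf c$ and $\det(\mathbf a,\mathbf c)=1$, then
$$\Theta_{\mathbf a}(p_1)\Theta_{\mathbf b}(p_1)-\Theta_{\mathbf b}(p_1)\Theta_{\mathbf a}(p_1)=\Theta_{\mathbf c}(\rho_k),\qquad \rho_k=\mathsf M\,\frac{h_k[(1-q_1^{-1}q_2^{-1})p_1]}{1-q_1^{-1}q_2^{-1}}.$$

The $\rho_k$ generate $\Lambda$. Every primitive $\mathbf c$ with positive coordinates can be written as $\mathbf a+\mathbf b$ as in (E3) with $k=1$. The pair $\mathbf a$, $\mathbf b+(k-1)\mathbf c$ then serves for general $k$. Thus (E1) and (E3) determine all the operators.

In particular, for generic parameters the operators are symmetric in $q_1,q_2$. Their matrix entries have no poles along $q_1=q^{-1}$, so our specialization is legitimate. The $H_\mu$ remain a basis after specialization.

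Let $\epsilon(f)=f(1,0,0,\dots)$. Then $\epsilon Z(E;x,y)=\sum_Lt^{\dim E/L}$.

**Lemma 4.1.** *There is a nondegenerate symmetric bilinear form on $\Lambda$ such that $(g,1)=\epsilon(g)$ and $\Theta_{n,m}(f)$ is adjoint to $\Theta_{m,n}(f)$.*

*Proof.* Define $(g,H_\mu)=T_\mu\,g[1-\mathsf MB_\mu]$. Macdonald–Koornwinder duality ([Mac, VI.6], [GHT]) says that
$$\frac{\widetilde H_\lambda[1+\alpha(\mathsf MB_\mu-1)]}{\prod_{(i,j)\in\lambda}(1-\alpha q_1^{j-1}q_2^{i-1})}$$
is symmetric in $\lambda,\mu$. As $\alpha\to\infty$, this tends to $H_\lambda[1-\mathsf MB_\mu]/T_\lambda$. So the form is symmetric.

If $\mu$ has at most $k$ parts, then
$$1-\mathsf MB_\mu=q_2^k+(1-q_2)\sum_{i\le k}q_1^{\mu_i}q_2^{i-1}.$$
The points $(q_1^{\mu_i})_{i\le k}$ are Zariski dense, because $q_1$ is not a root of unity. Taking $k\ge\deg g$ shows that no nonzero $g$ lies in the kernel of the form.

By definition, $\Theta_{1,0}(f)$ and $\Theta_{0,1}(f)$ are adjoint. Taking adjoints reverses a commutator, and exchanging the two coordinates reverses a determinant. So (E3) gives the claim first for $f=p_1$, by induction on $n+m$, and then for $f=\rho_k$. These generate $\Lambda$. ∎

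### 4.2. Adding an edge to the Newton polygon

The next statement is the key step. It says that a steeper summand enters the count only through its own series $Z$.

**Proposition 4.2.** *Let $E'$ be pure of slope $m/n$. There is a linear operator $\mathcal O_{E'}$ on $\Lambda$ such that, for every $E''$ steeper than $m/n$,*
$$Z(E'\oplus E'';x,y)=q^{\delta(N,M)+MN''}\,\mathcal O_{E'}\,Z(E'';x,y).$$

*Proof.* The module $E'\oplus E''$ has slope at least $m/n$. The operator $w=y^n/x^m$ preserves each term of an adapted filtration. It is invertible on $E'$ and topologically nilpotent on $E''$. Since $\mathbb F$ is finite, $w^{k!}$ converges to the projection onto $E'$. So the adapted filtrations of the sum are exactly the direct sums $\mathcal F'\oplus\mathcal F''$ of adapted filtrations.

On $\operatorname{gr}\mathcal F''$ the operator $y$ is nilpotent. Suppose that this module is generated in degree zero. By the graded Jordan normal form, it is isomorphic to
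$$\bar E_\mu=\bigoplus_i\mathbb F[x^{\pm1},y]/(y^{\mu_i})$$
for a unique partition $\mu$ of $N''$, with generators in degree zero. The other filtrations contribute nothing to (3). Hence
$$Z(E'\oplus E'')=\sum_\mu c_\mu\,G_\mu(E'),\qquad Z(E'')=\sum_\mu c_\mu\,G(\bar E_\mu),$$
where
$$c_\mu=\sum_{\operatorname{gr}\mathcal F''\cong\bar E_\mu}t^{\dim E''/\mathcal F''^{\,0}},\qquad G_\mu(E')=\sum_{\mathcal F'}t^{\dim E'/\mathcal F'^{\,0}}\,G(\operatorname{gr}\mathcal F'\oplus\bar E_\mu).$$
The series $G_\mu(E')$ does not depend on $E''$. It therefore suffices to show that the $G(\bar E_\mu)$ form a basis of $\Lambda$.

Compute $G(\bar E_\mu)$ in the completion of $(\bar E_\mu)_{\ge0}$, filtered by degree. There $y$ has Jordan type $\mu$ over $\mathbb F((x))$. The ranks of its powers can only drop modulo $x$, so its type on any $L/xL$ is at most $\mu$ in dominance order. Equality holds for $L=\bigoplus_i\mathbb F[[x]][y]/(y^{\mu_i})$, which contributes to $G(\bar E_\mu)$. Thus the expansion of the $G(\bar E_\mu)$ in the basis $F_\lambda$ is triangular, with nonzero diagonal entries. ∎

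### 4.3. Proof of Theorem 1.2

Put $f=Z(E';u,w)$ and $E=E'\oplus E''$. We follow the Euclidean algorithm.

*Step 1: slope $1$.* Take $u=x$ and $w=y/x$. As in Proposition 4.2, every lattice of $(E;x,w)$ splits, and so does every stable flag. Thus $Z(E;x,w)=f\cdot Z(E'';x,w)$. Proposition 3.7, applied to $E$ and to $E''$, gives
$$Z(E;x,y)=q^{\binom d2+dN''}\,\nabla\bigl(f\cdot\nabla^{-1}Z(E'';x,y)\bigr).$$
By (E1) and (E2), this is the claim.

*Step 2: from slope $(m-n)/n$ to slope $m/n$, where $m>n$.* Replace $y$ by $y/x$. Then $E'$ is pure of slope $(m-n)/n$, with the same $u$ and $w$, and $E''$ is steeper than this slope. Apply Proposition 3.7 to $E$ and to $E''$, and use (E2). The exponent of $q$ increases by $\binom N2+NN''$, as required.

These two steps prove the theorem for all positive integer slopes.

*Step 3: from slope $n/m$ to slope $m/n$, where $m<n$.* Fix an integer $l>n/m$. Let $E_-$ and $E_+$ be pure modules, possibly zero, of slopes $1/l$ and $1$. Let $g_\pm$ be their series in their own coordinates $(u,w)$. Modulo $t$, each of $g_\pm$ can be any $F_\lambda$. So each ranges over a spanning set of $\Lambda$.

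Consider $E_-\oplus E'\oplus E_+$, whose slopes increase. Exchanging $x$ and $y$ does not change the set of lattices, so it preserves $\epsilon Z$. It inverts the three slopes and replaces each $w$ by $w^{-1}$, which preserves $g_-$, $f$ and $g_+$. The new slopes are $1<n/m<l$, and the theorem is known for each of them.

Compute $\epsilon Z$ before the exchange by Proposition 4.2, and after it by the theorem. Let $(N_i,M_i)$ be the ranks of the three summands over $\mathbb F[[x]]$ and $\mathbb F[[y]]$. In both computations, the exponent of $q$ is
$$\sum_i\delta(N_i,M_i)+\sum_{i<j}M_iN_j.$$
Cancelling this power and using Lemma 4.1, we get
$$\epsilon\bigl(\mathcal O_{E_-}\mathcal O_{E'}\nabla g_+\bigr)=\epsilon\bigl(\Theta_{1,1}(g_+)\,\Theta_{m,n}(f)\,\nabla^lg_-\bigr)=\bigl(\nabla^lg_-,\ \Theta_{n,m}(f)\nabla g_+\bigr).$$

The same computation without $E'$ gives $\epsilon(\mathcal O_{E_-}\nabla g_+)=(\nabla^lg_-,\nabla g_+)$. The elements $\nabla g_+$ span $\Lambda$, so $\epsilon\circ\mathcal O_{E_-}=(\nabla^lg_-,\,\cdot\,)$. Consequently,
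$$\bigl(\nabla^lg_-,\ (\mathcal O_{E'}-\Theta_{n,m}(f))\nabla g_+\bigr)=0$$
for all $g_\pm$. The form is nondegenerate, so $\mathcal O_{E'}=\Theta_{n,m}(f)$.

Starting from slope $1$, Steps 2 and 3 reach every positive rational slope. ∎

**Example 4.3.** Take the normalization of $y(x-y^2)=0$, which has slopes $1/2$ and $\infty$. Up to multiplication by powers of the two uniformizers, the lattices are $E$ itself and $q-1$ cyclic modules of codimension one. Hence
$$(1-t)^2Z=F_{(2,1)}+(q-1)t\,F_{(3)}=q\,s_{21}+(1+qt-t)s_3 .$$
This agrees with the theorem, since $\Theta_{2,1}(p_1)p_1=s_{21}+(q_1+q_2-q_1q_2)s_3$.

## 5. Relation to link invariants

*Proof of Corollary 1.3.* The normalization $E$ is a product of $s$ power series rings over $\mathbb F$. We compute $Z$ by the following rules.

1. If $E$ has rank one over $\mathbb F[[x]]$, then $Z=p_1/(1-t)$.
2. Otherwise, group the branches by the constant term $c$ of $y$. Lattices and stable flags split accordingly, so $Z(E;x,y)=\prod_cZ(E_c;x,y-c)$.
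3. If $y$ has no constant term, group the branches by $\operatorname{ord}y/\operatorname{ord}x$. Write $E=E_1\oplus\dots\oplus E_k\oplus E_\infty$, with slopes $m_1/n_1<\dots<m_k/n_k$. Here $E_\infty$ is the branch $y=0$, or is zero. On $E_i$, the function $w_i=y^{n_i}/x^{m_i}$ is a unit and $u_i=x^{b_i}y^{-a_i}$ has positive order, where $n_ib_i-m_ia_i=1$. So $E_i$ is pure, and Theorem 1.2 gives, up to its explicit powers of $q$,
$$Z(E;x,y)=\Theta_{n_1,m_1}\bigl(Z(E_1;u_1,w_1)\bigr)\cdots\Theta_{n_k,m_k}\bigl(Z(E_k;u_k,w_k)\bigr)\,Z(E_\infty;x,0).$$

Each $E_i$ is again the normalization of a reduced curve, now in the coordinates $(u_i,w_i)$. So the rules can be repeated. The data met along the way form the tree of Newton polygons.

A pass through rules 2 and 3 lowers the rank unless there is a single group and its slope is an integer $m$. In that case, we take $u=x$, and the pass replaces $y$ by $(y-c)/x^m$. If this happened forever, $y$ would be the same power series in $x$ on all branches, and the rank would be one. So the procedure terminates.

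Each branch contributes one factor $p_1/(1-t)$, and the result is linear in each of these factors. The symmetry of $\Pi$ follows from that of the operators. ∎

For a germ at the origin, the motivic superpolynomial of Cherednik and Philipp (see [ChP], and [Ch] for several branches) is
$$\mathcal H=\sum_{L:\ E\cdot L=E}t^{\dim E/L}\prod_{j=1}^{\varrho(L)-1}(1+aq^j),\qquad\varrho(L)=\dim L/(x,y)L .$$
Multiplication by uniformizers shows that restricting $Z$ to these lattices multiplies it by $(1-t)^s$. The number of Jordan blocks of $y$ on $L/xL$ is $\varrho(L)$. For $\mu\vdash N$, the hook coefficients of $F_\mu$ in the Hall inner product satisfy the standard identity
$$\sum_ia^i\langle F_\mu,s_{(N-i,1^i)}\rangle=\prod_{j=1}^{\ell(\mu)-1}(1+aq^j).$$
With $N$ the rank of $E$ over $\mathbb F[[x]]$, Corollary 1.3 therefore gives
$$\mathcal H=q^e\sum_ia^i\bigl\langle\Pi(z;q^{-1},t),\,s_{(N-i,1^i)}\bigr\rangle .$$

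Thus, for any number of branches, $\mathcal H$ is an elliptic Hall expression that depends only on the tree of Newton polygons. After division by $q^e$, it is invariant under $q^{-1}\leftrightarrow t$, which is the superduality predicted by Cherednik. We do not compare this expression with the DAHA construction for links, or with Khovanov–Rozansky homology.

**Example 5.1.** We recover the formula conjectured in [GMV] and proved in [KO1]. Let $q>d$, and let $E=\mathbb F[[u]]^d$ be pure of slope $m/n$, with $w$ a constant diagonal matrix with distinct entries. Then $Z(E;u,w)=p_1^d/(1-t)^d$.

For every chain, the maps $\theta$ of Lemma 3.1 vanish. Between different eigenspaces this is clear. An endomorphism $\theta$ is diagonal, and it is nilpotent because it has negative degree and preserves $L_r$.

By Lemmas 3.2 and 3.3, each tuple of profiles of size one, with $r=1$, comes from $q^{|\mathcal G(\Delta)|}$ lattices, where $\Delta$ is formed as in Section 3.2. Every such $\Delta$ is a unique translate of an element of $\mathbf M_{N,M}$. Put $\operatorname{dinv}\Delta=\delta(N,M)-|\mathcal G(\Delta)|$. Theorem 1.2 then reads
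$$\sum_{\Delta\in\mathbf M_{N,M}}t^{|\mathbb Z_{\ge0}\setminus\Delta|}\,q^{-\operatorname{dinv}\Delta}=\frac{\epsilon\bigl(\Theta_{n,m}(p_1)^d\,1\bigr)}{(1-t)^{d-1}} .$$
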